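# Hawking Radiation Entropy as the Finite Part of the Brick Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a scalar field in thermal equilibrium with an arbitrary static, non-extremal, four-dimensional black hole in a cavity. We determine the exact Gibbs entropy outside a Dirichlet wall at proper distance $\epsilon$ from the horizon, up to terms vanishing with $\epsilon$. It contains an area divergence, a logarithm and a double logarithm. Its finite part is the on-shell entropy $\beta(E-F)$ proposed by Belgiorno and Martellini, plus explicit local horizon integrals. The proof uses no WKB approximation, spherical symmetry or field equations.

## 1. Introduction

The problem treated here is the relation between two one-loop entropies of matter outside a black hole, one divergent and one finite.

The first is due to 't Hooft [1]. A mirror is placed at distance $\epsilon$ from the horizon, and the modes outside it are populated at the Hawking temperature. This gives a true von Neumann entropy $S_\epsilon$. Its WKB value is $A/360\pi\epsilon^2$, where $A$ is the horizon area.

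The second was advocated by Belgiorno and Martellini [2]. One takes $F$ from the determinant on the smooth Euclidean manifold and $E$ from the Hartle–Hawking tensor, and sets $S_{\rm on}=\beta(E-F)$. They argued that this quantity has no horizon divergence and is the statistical entropy of the radiation. They did not connect it with a counting of states, and they noted that Allen's equivalence [3] of thermal and Euclidean partition functions does not automatically extend to black holes.

Later work compared the two descriptions in four ways.

1. Following Susskind and Uglum [4], the divergences of the canonical and Euclidean entropies were matched in Pauli–Villars and dimensional regularization [5,6,7]. The wall is then removed before the regulator.
2. Frolov, Fursaev and Zelnikov [8] made a complete comparison for a massless field in two dimensions. They found a $\log\log\epsilon$ term and showed that the Euclidean entropy is the difference of a black hole and a Rindler brick wall entropy. They suggested that a similar subtraction holds in general.
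3. Law and Parmentier [9] proposed a Rindler subtraction for spherically symmetric partition functions, made at fixed angular momentum, and verified it in solvable examples. The angular sum needs a separate regulator.
4. Lenz, Ohta and Yazaki [10] evaluated the leading term of $S_\epsilon$ from the exact Rindler modes and found it far below 't Hooft's value.

The last result shows that WKB fails already at leading order, so it cannot decide what the finite part of $S_\epsilon$ is. We compute that finite part and all the divergences. To our knowledge this has not been done in four dimensions, even for Schwarzschild.

In sections 2 and 3 we define the two entropies. In section 4 we state the theorem and its consequences, and in section 5 we prove it. Two appendices contain the passage to the optical metric and the Rindler calculations.

## 2. The Divergent Entropy

Let $(M,g)$ be a smooth, compact, connected Riemannian four-manifold. Its boundary, possibly empty, is the cavity wall. We assume an isometric circle action whose fixed set is a closed interior surface $\Sigma$, the horizon, and that

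$$M\setminus\Sigma=S^1\times X,\qquad g=N^2d\theta^2+\gamma,\qquad \theta\sim\theta+2\pi ,$$

where $N>0$ and $\gamma$ are defined on $X$. Killing time is measured in units of the inverse surface gravity, so $\beta=2\pi$.

Let $\rho$ be the distance from $\Sigma$. For small $\rho$, smoothness gives $\gamma=d\rho^2+h$, with $N/\rho$ and $h$ smooth in $\rho^2$:

$$N=\rho\left(1-\tfrac16K_\perp\rho^2+O(\rho^4)\right),\qquad h=h_0+\rho^2h_2+O(\rho^4).\tag{2.1}$$

Put $b=\frac12\mathrm{tr}_{h_0}h_2$. On $\Sigma$, with repeated Latin indices summed over the two unit normals,

$$R=R_\Sigma+2K_\perp-8b,\qquad R_{acac}=2K_\perp,\qquad R_{aa}=2K_\perp-4b.\tag{2.2}$$

The field operator is $P=-\nabla^2+V$, with Dirichlet conditions on $\partial M$. The potential $V\ge0$ is smooth and independent of $\theta$, the main example being $V=m^2$. If $\partial M$ is empty we require $V\not\equiv0$, so that always $P>0$. On the Fourier sector $e^{in\theta}$, $P$ acts as $P_0+n^2N^{-2}$ on $L^2(X,N\,d{\rm vol}_\gamma)$.

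The brick wall frequencies are the Dirichlet eigenvalues of

$$P_0u_j=\omega_j^2N^{-2}u_j\quad\text{on } X_\epsilon=\{\rho>\epsilon\}.\tag{2.3}$$

The entropy of the Gibbs state at the Hawking temperature is

$$S_\epsilon=\sum_js(\omega_j),\qquad s(\omega)=\frac{2\pi\omega}{e^{2\pi\omega}-1}-\log(1-e^{-2\pi\omega}).\tag{2.4}$$

We have $s'(\omega)=-\pi^2\omega/\sinh^2\pi\omega$. Define also $\tilde s$ by $\tilde s'=\omega^2s'$ and $\tilde s(\infty)=0$.

For a field of mass $k$ in two-dimensional Rindler space, the frequencies are the positive roots $\omega_j(x)$ of $K_{i\omega}(x)=0$, where $x=k\epsilon$. We set

$$\sigma(x)=\sum_js(\omega_j(x)),\qquad\tilde\sigma(x)=\sum_j\tilde s(\omega_j(x)).\tag{2.5}$$

## 3. On-Shell Entropy and Hartle–Hawking Tensor

Let $(\lambda,\phi_\lambda)$ be the normalized eigenmodes of $P$ on the smooth manifold. In $\zeta$-function renormalization at scale $\mu$,

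$$-\beta F=\tfrac12\,\partial_z\big[\mu^{2z}\,\mathrm{Tr}P^{-z}\big]_{z=0}.$$

Variation of the metric at fixed $V$ gives the Hartle–Hawking tensor [11]:

$$T_{\mu\nu}=\partial_z\Big[z\mu^{2z}\sum_\lambda\lambda^{-z-1}\Big(\mathrm{Re}\,\partial_\mu\bar\phi_\lambda\partial_\nu\phi_\lambda-\tfrac12g_{\mu\nu}\big(|\nabla\phi_\lambda|^2+(V-\lambda)|\phi_\lambda|^2\big)\Big)\Big]_{z=0}.$$

For $V=m^2$ this is the tensor of the minimally coupled field.

As in [2], we put $\beta E=-\int_MT^\theta{}_\theta$. We integrate before continuing in $z$, which also renormalizes the usual divergences at the cavity wall. The term proportional to $g_{\mu\nu}$ integrates to zero mode by mode. With $L=-i\partial_\theta$, this leaves

$$\beta E=-\partial_z\big[z\mu^{2z}\,\mathrm{Tr}(N^{-2}L^2P^{-z-1})\big]_{z=0}.$$

The trace exists for large $\mathrm{Re}\,z$ because $0\le N^{-2}L^2\le P$ as quadratic forms. Therefore

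$$S_{\rm on}(\mu)=\beta(E-F)=\frac12\,\partial_z\Big[\frac{\mu^{2z}}{\Gamma(z)}\int_0^\infty t^{z-1}\Theta_0(t)\,dt\Big]_{z=0},\tag{3.1}$$

where

$$\Theta_0(t)=\mathrm{Tr}\big[(1-2tN^{-2}L^2)e^{-tP}\big].\tag{3.2}$$

This definition involves neither a conical defect nor a brick wall.

## 4. The Statistical Meaning of the On-Shell Entropy

Introduce the horizon integrals

$$I_1=\int_\Sigma\Big(\frac R6-V\Big),\qquad I_2=\frac13\int_\Sigma(K_\perp+2b),\qquad I_3=\int_\Sigma b,$$

and the combination

$$B=\frac{I_1}{24\pi}+\frac{I_2}{120\pi}.$$

**Theorem.** *The expression in brackets in (3.1) continues regularly to $z=0$, so $S_{\rm on}$ is finite. As $\epsilon\to0$,*

$$\boxed{\begin{aligned}S_\epsilon={}&c_0\frac{A}{\epsilon^2}+B\log\frac2{\mu\epsilon}-\frac{I_1}{8\pi}\log\log\frac1{\mu\epsilon}\\&+S_{\rm on}(\mu)+\frac{c_1I_1+c_2I_2+c_3I_3}{4\pi}+o(1).\end{aligned}}\tag{4.1}$$

*The constants are universal:*

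$$c_0=\frac1{2\pi}\int_0^\infty x\,\sigma(x)\,dx<\frac1{360\pi},\qquad c_3=\frac{4\pi c_0}3-\frac1{15},$$

$$c_1=\frac{\log\pi-1}2+\pi\int_0^\infty\frac{\omega\,\arg\Gamma(1+i\omega)}{\sinh^2\pi\omega}\,d\omega,$$

$$c_2=-\frac{3\zeta(3)}{4\pi^2}+\pi\int_0^\infty\frac{\omega^3\arg\Gamma(1+i\omega)}{\sinh^2\pi\omega}\,d\omega .$$

*Here $\arg\Gamma$ is the continuous branch vanishing at $\omega=0$.*

Two of the coefficients were known in other settings. The number $c_0$ is the Rindler coefficient of [10], where it is evaluated as $4c_0\simeq9.68\times10^{-5}$. By (2.2), $I_2=\frac16\int_\Sigma(2R_{acac}-R_{aa})$, so $B$ is the logarithmic coefficient of the conical method [7,12]. Our derivation does not use that result, and the agreement is a check.

The theorem has the following consequences.

**a) Vacuum black holes.** If $R_{\mu\nu}=0$, then $R_\Sigma=2K_\perp=4b$. For $V=0$ the Gauss–Bonnet theorem gives

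$$S_\epsilon=c_0\frac A{\epsilon^2}+\frac{\chi}{90}\log\frac2{\mu\epsilon}+S_{\rm on}(\mu)+\chi\Big(\frac{c_2}3+\frac{c_3}4\Big)+o(1),$$

where $\chi$ is the Euler number of $\Sigma$. For Schwarzschild and its static vacuum distortions, the finite part is thus $\beta(E-F)$ plus a pure number. A mass produces, among other terms, the divergence $(m^2A/8\pi)\log\log(1/\mu\epsilon)$.

**b) Subtraction formula.** If two backgrounds have the same $A,I_1,I_2,I_3$, then

$$S_\epsilon-S'_\epsilon\to S_{\rm on}-S'_{\rm on}.$$

This is a four-dimensional form of the subtraction suggested in [8].

The obvious reference space, a flat disc times the horizon sphere, is not adequate. For $V=0$ it has $I_1=4\pi/3$ and $I_2=I_3=0$, whence

$$S_\epsilon^{\rm Schw}-S_\epsilon^{{\rm disc}\times S^2}=-\frac1{30}\log\frac1{\mu\epsilon}+\frac16\log\log\frac1{\mu\epsilon}+O(1).$$

This does not contradict [9], where the wall is removed before the angular sum.

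**c) Pauli–Villars fields.** The local terms in (4.1) are affine in $m^2$. If $\sum e_i=\sum e_im_i^2=0$, then $\sum e_iS_\epsilon(m_i)\to\sum e_iS_{\rm on}(m_i)$. The matching of [5,6] therefore holds for the exact spectrum, finite terms included.

## 5. Matter Field Entropy in a Static Manifold

We write both entropies as integrals over the same positive measure on loops, and then expand for small proper time uniformly in $\epsilon$. The picture of entropy carried by paths around the horizon comes from [4]. Combining a uniform heat expansion with convergence at fixed time is the strategy used for conic degeneration in [13]. Below, $c$ and $C$ are positive constants independent of $t$ and $\epsilon$.

### 5.1 A positive loop representation

The operator $-P_0$ generates the projection to $X$ of Brownian motion on $M$, killed at $\partial M$ and at rate $V$. Consider the associated bridge measure on loops $\ell:[0,t]\to X$, of total mass $\mathrm{Tr}\,e^{-tP_0}$. Write $\langle\cdot\rangle_t^D$ for the integral over loops contained in $D$.

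Since $\Sigma$ has codimension two, almost no loop meets it. Hence the optical duration

$$T=\int_0^tN(\ell_\tau)^{-2}d\tau$$

is almost everywhere finite. The Feynman–Kac formula, with Dirichlet conditions on $D$, reads

$$\mathrm{Tr}_D\,e^{-t(P_0+vN^{-2})}=\langle e^{-vT}\rangle_t^D,\qquad v\ge0.\tag{5.1}$$

Define

$$\vartheta(T)=\sum_{n\in\mathbb Z}(1-2n^2T)e^{-n^2T}=\frac{4\pi^{5/2}}{T^{3/2}}\sum_{w\ge1}w^2e^{-\pi^2w^2/T}.\tag{5.2}$$

The second form follows by applying $1-\alpha\partial_\alpha$ at $\alpha=1$ to Poisson's formula

$$\sum_ne^{-n^2T/\alpha^2}=\alpha\sqrt{\pi/T}\sum_{w\in\mathbb Z}e^{-\pi^2\alpha^2w^2/T}.$$

The two forms together show that

$$\vartheta>0,\qquad\vartheta+|\vartheta'|\le Ce^{-1/T}.\tag{5.3}$$

Integrating the $w\neq0$ terms of Poisson's formula against $e^{-\omega^2T}dT/2T$ gives $-\log(1-e^{-2\pi\alpha\omega})$. Consequently

$$s(\omega)=\frac12\int_0^\infty\frac{dT}T\,\vartheta(T)e^{-\omega^2T},\qquad \tilde s(\omega)=\frac12\int_0^\infty\frac{dT}T\,\vartheta'(T)e^{-\omega^2T}.\tag{5.4}$$

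To check the second identity, differentiate in $\omega$ and integrate by parts.

Now put $\Theta_\epsilon(t)=\langle\vartheta(T)\rangle_t^{X_\epsilon}$. By (5.1) and its $v$-derivative, $\langle\vartheta(T)\rangle_t^X$ is exactly the trace (3.2). Positivity gives

$$0\le\Theta_\epsilon(t)\uparrow\Theta_0(t)\le C\,\mathrm{Tr}\,e^{-tP_0}\qquad(\epsilon\downarrow0).\tag{5.5}$$

The time change (A.2) of appendix 1, together with (5.4), gives

$$S_\epsilon=\frac12\int_0^\infty\frac{dt}t\,\Theta_\epsilon(t).\tag{5.6}$$

We also need the flat model $X=(0,\infty)$, $N=\rho$, $V=0$, denoted by $\flat$. For loops in $\rho>\epsilon$ define

$$\Phi=\langle\vartheta(T)\rangle_t^\flat,\qquad\tilde\Phi=\langle\vartheta'(T)\rangle_t^\flat,\qquad\Psi=t^{-1}\langle\rho(\ell_0)^2\vartheta(T)\rangle^\flat_t.\tag{5.7}$$

By scaling, these depend only on $u=t/\epsilon^2$.

### 5.2 Localization at the horizon

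**Lemma 1.** *For small $r$ and $t\le r^2$,*

$$\langle\mathbf 1_{\max\rho\ge r}\,e^{-1/T}\rangle_t^X\le Ct^{-2}e^{-cr^2/t}.$$

*In the flat model, for all $r^2\ge t$ and $\epsilon\ge0$,*

$$\langle\mathbf 1_{\max\rho\ge r}\,(1+\rho(\ell_0)^2/t)\,e^{-1/T}\rangle_t^\flat\le Ce^{-cr^2/t}.$$

*Proof.* If the loop stays in $\rho\ge r/2$, then $T\le Ct/r^2$, so $e^{-1/T}\le e^{-cr^2/t}$. The total mass is at most $Ct^{-2}$, which settles this case.

Otherwise the loop gets a distance $r/4$ from its starting point. By time reversal we may assume, at the cost of a factor 2, that this happens before time $t/2$. The standard Brownian exit estimate [14] bounds the probability of that event by $Ce^{-cr^2/t}$. The heat kernel for the remaining half is at most $Ct^{-2}$. This proves the first bound.

In the flat case, apply the same alternative to loops with $\max\rho\in[2^jr,2^{j+1}r]$. Their starting points fill an area $O(4^jr^2)$, and the kernel is $O(1/t)$. They contribute at most $C(4^jr^2/t)^2e^{-c4^jr^2/t}$. Sum over $j\ge0$. ∎

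Taking $r=\sqrt t$ shows that $\Phi,\tilde\Phi,\Psi$ are bounded, since the loops in $\rho<\sqrt t$ have bounded mass. By dominated convergence they have limits as $u\to\infty$. Taking $r=\epsilon$ shows that they are $O(e^{-c/u})$ as $u\to0$.

### 5.3 An expansion uniform in the wall position

**Lemma 2.** *As $t\to0$, uniformly in small $\epsilon>0$,*

$$\Theta_\epsilon(t)=\frac A{4\pi t}\Phi(t/\epsilon^2)+G(t/\epsilon^2)+O(t^{1/2}),\tag{5.8}$$

*where*

$$4\pi G=\left(I_1-\tfrac23I_3\right)\Phi+\left(I_2-\tfrac23I_3\right)\tilde\Phi+I_3\Psi .$$

*Proof.* Put $r=t^{5/12}$, so that $r^2/t=t^{-1/6}$. If $\epsilon\ge r$, then $\Theta_\epsilon$ and both explicit terms are smaller than any power of $t$, by Lemma 1 and (5.3).

If $\epsilon<r$, we may replace $X_\epsilon$ by the collar $D=\{\epsilon<\rho<r\}$ with the same accuracy. By (5.1),

$$\langle\vartheta\rangle_t^D=(1+2\partial_a)\sum_n\mathrm{Tr}_D\,e^{-t(P_0+an^2N^{-2})}\Big|_{a=1}.\tag{5.9}$$

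*Reduction to a product.* Let

$$f^2=\frac{N\sqrt{\det h}}{\rho\sqrt{\det h_0}}=1+\Big(b-\frac{K_\perp}6\Big)\rho^2+O(\rho^4).$$

Multiplication by $f$ is unitary onto $L^2(S^1\times D,\ \rho\,d\rho\,d\theta\,d{\rm vol}_{h_0})$. It turns the quadratic form of the operator in (5.9) into

$$Q=\int|\partial_\rho\psi|^2+aN^{-2}|\partial_\theta\psi|^2+h^{ij}\partial_i\bar\psi\,\partial_j\psi+U|\psi|^2 .$$

Here $U=V+f^{-1}\mathrm{div}(\nabla^gf)$, with the divergence taken in the product measure. Thus

$$U=U_0+O(\rho^2),\qquad U_0=V|_\Sigma+2b-K_\perp/3.$$

Write $Q=Q_0+Q_1+Q_2$. The form $Q_0$ is obtained by setting $N=\rho$, $h=h_0$, $U=0$, and

$$Q_1=\int U_0|\psi|^2+\tfrac13aK_\perp|\partial_\theta\psi|^2-\rho^2h_2^{ij}\partial_i\bar\psi\,\partial_j\psi .$$

Let $H_0$ be the operator of $Q_0$ at $a=1$, and let $q$ be the form of $H_0+t^{-1}$. Since $t\le r^2$, (2.1) gives, for $a$ near 1,

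$$|Q_1|\le Cr^2q,\qquad|Q_2|\le Cr^4q .$$

These are pointwise bounds on the coefficients, so they do not depend on $\epsilon$.

*The remainder.* Let $H$ be the operator of $Q_0+z_1Q_1+z_2Q_2$, for complex parameters with

$$|a-1|<\tfrac14,\qquad|z_1|<cr^{-2},\qquad|z_2|<cr^{-4}.$$

For small $c$,

$$1+tH=(1+tH_0)^{1/2}(1+Z)(1+tH_0)^{1/2},\qquad\|Z\|\le\tfrac12 .$$

This is a holomorphic family of uniformly sectorial operators [15]. In particular $\|(1+tH)^3e^{-tH}\|\le C$. Hölder's inequality for Schatten norms then gives

$$\|e^{-tH}\|_1\le C\|(1+tH)^{-1}\|_3^3\le C\,\mathrm{Tr}(1+tH_0)^{-3}\le Cr^2t^{-2}.$$

The last step uses $\mathrm{Tr}\,e^{-\tau H_0}\le C(r^2/\tau)(1+1/\tau)$, which holds because the Dirichlet kernel of the annulus is dominated by that of the plane.

Hence $\mathrm{Tr}\,e^{-tH}$ is holomorphic and $O(r^2t^{-2})$ on the polydisc. By Cauchy's estimates, its value at $z_1=z_2=1$ equals its value plus its $z_1$-derivative at $z_1=z_2=0$, up to

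$$O(r^4\cdot r^2t^{-2})=O(t^{1/2}).$$

A further Cauchy estimate in $a$ preserves this bound under $1+2\partial_a$.

*The first-order term.* The $z_1$-derivative is $-t\sum e^{-t\lambda}Q_1[\psi_\lambda]$, summed over the product eigenfunctions of $Q_0$. It factorizes into annulus traces and traces on $\Sigma$. For the Laplace eigenmodes $(\nu,v_\nu)$ of $\Sigma$, the standard heat kernel expansion on a closed surface gives

$$\sum_\nu e^{-t\nu}=\frac1{4\pi t}\Big(A+\frac t6\int_\Sigma R_\Sigma+O(t^2)\Big),$$

$$\sum_\nu e^{-t\nu}\int_\Sigma W v_\nu^2=\frac1{4\pi t}\Big(\int_\Sigma W+O(t)\Big)\quad\text{for smooth }W,$$

$$\sum_\nu e^{-t\nu}\int_\Sigma h_2^{ij}\partial_iv_\nu\partial_jv_\nu=\frac1{4\pi t^2}\Big(\int_\Sigma b+O(t)\Big).$$

The annulus traces carry the insertions $1$, $an^2$ and $\rho^2$. Under $1+2\partial_a$ at $a=1$ they become the flat loop integrals of $\vartheta$, $-\vartheta'$ and $\rho(\ell_0)^2\vartheta$, respectively. By Lemma 1 we may remove the wall at $\rho=r$ from these integrals. We obtain

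$$\Theta_\epsilon=\frac{A\Phi}{4\pi t}+\frac1{4\pi}\int_\Sigma\Big[\Big(\frac{R_\Sigma}6-U_0\Big)\Phi+\frac{K_\perp}3\tilde\Phi+b\,\Psi\Big]+O(t^{1/2}).$$

By (2.2) this is (5.8). ∎

### 5.4 Removal of the wall

Appendix 2 shows that

$$\Phi(\infty)=\tfrac16,\qquad\tilde\Phi(\infty)=\tfrac1{30},\qquad\Psi(\infty)=\tfrac2{15}.$$

Hence $G(\infty)=B$. Letting $\epsilon\to0$ in (5.8) gives

$$\Theta_0(t)=\frac A{24\pi t}+B+O(t^{1/2}).$$

By (5.5), $\Theta_0$ decays exponentially at large $t$. So (3.1) is regular at $z=0$, and

$$S_{\rm on}(\mu)=\frac12\int_0^\infty\frac{dt}t\Big[\Theta_0(t)-\frac A{24\pi t}-Be^{-\mu^2t}\Big].\tag{5.10}$$

Now consider

$$\Theta_\epsilon(t)-\frac A{4\pi t}\Phi(t/\epsilon^2)-e^{-\mu^2t}G(t/\epsilon^2).$$

Uniformly in $\epsilon$, this is $O(t^{1/2})$ at small $t$ by Lemma 2, and $O(1/t)$ elsewhere by (5.5). It converges pointwise to the bracket in (5.10). Dominated convergence in (5.6) therefore yields, with $x=\mu\epsilon$,

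$$S_\epsilon=\frac A{8\pi\epsilon^2}\int_0^\infty\Phi(u)\frac{du}{u^2}+\frac12\int_0^\infty\frac{du}u\,e^{-x^2u}G(u)+S_{\rm on}(\mu)+o(1).$$

By (A.4), the first term is $c_0A/\epsilon^2$. By (A.3) and (A.9), the second is

$$\frac1{4\pi}\big[I_1\sigma(x)+I_2\tilde\sigma(x)+c_3I_3\big]+o(1).$$

Inserting (A.5) and (A.6) gives (4.1). The bound on $c_0$ is proved in appendix 2. ∎

## 6. Conclusions and Summary

The on-shell prescription of [2] has a precise statistical meaning. It differs from the Gibbs entropy of the brick wall by terms fixed by four horizon integrals, and by a remainder that vanishes with $\epsilon$. All surviving dependence on the exterior geometry and on the cavity is contained in $\beta(E-F)$.

One claim of [2] needs qualification. There the horizon divergences are attributed to a departure from the Hawking temperature. But $S_\epsilon$ is the entropy of a state exactly at that temperature, and it diverges. By (5.5) and (5.6), its divergence is the small-$t$ divergence that renormalization has already removed from $E$ and $F$. The wall cuts it off with the profile $\Phi(t/\epsilon^2)$, and the slow approach of this profile to its limit produces the double logarithm. The companion puzzle about the internal energy was explained by Mukohyama and Israel [16] through the Boulware vacuum energy.

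The theorem concerns a free scalar field with a Dirichlet wall on a fixed, static, non-extremal background. It covers $V=m^2+\xi R\ge0$, provided $E$ is defined at fixed $V$ as in section 3. Varying $\xi R$ as well adds the known Noether charge term [6]. We have not estimated the rate of the $o(1)$ remainder, and we make no claim about the origin of the tree-level entropy $A/4G$.

## Appendix

### 1. Optical Time

The following identities play the role of Allen's theorem. They express the passage to the optical metric [17] as the familiar invariance of loop measures under time change [18].

Take either $X_\epsilon$, or the flat half-line $\rho>\epsilon$ with $V=k^2>0$. Normalize the modes (2.3) by $\int u_j^2N^{-1}d{\rm vol}_\gamma=1$, and put $[W]_j=\int Wu_j^2N\,d{\rm vol}_\gamma$. Let $W=N^{-2}$, or in the flat case also $W=1$ or $W=\rho^2$. Then for every Borel function $f\ge0$,

$$\int_0^\infty dt\,\langle W(\ell_0)f(T)\rangle_t=\int_0^\infty dT\,f(T)\sum_j[W]_j\,e^{-\omega_j^2T}.\tag{A.1}$$

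To prove this, take $f=T^3e^{-vT}$ with $v>0$. By the Markov property, the left side is $3!\,\mathrm{Tr}[W(\mathcal G_vN^{-2})^3\mathcal G_v]$, where

$$\mathcal G_v=(P_0+vN^{-2})^{-1}=\sum_j\frac{u_j\otimes u_j}{\omega_j^2+v}.$$

Both sides therefore equal $3!\sum_j[W]_j(\omega_j^2+v)^{-4}$.

On $X_\epsilon$ this sum converges by Weyl's law. In the flat case, Dirichlet–Neumann bracketing gives $O(\omega\log\omega)$ frequencies below $\omega$. Also $[1]_j\le\omega_j^2/k^2$, and $[\rho^2]_j=O(\omega_j^4)$ by the independent identity (A.7). So the sum converges there too. Uniqueness of the Laplace transform in $v$ proves (A.1).

Cyclic invariance of the loop measure gives $\langle N^{-2}(\ell_0)f(T)/T\rangle_t=\langle f(T)\rangle_t/t$. Since $[N^{-2}]_j=1$,

$$\int_0^\infty\frac{dt}t\langle f(T)\rangle_t=\int_0^\infty\frac{dT}Tf(T)\sum_je^{-\omega_j^2T}.\tag{A.2}$$

Both identities extend to $f=\vartheta'$, for which the integrals converge absolutely by (5.3).

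### 2. The Rindler Functions

**The area coefficient.** A mass $k$ multiplies the flat loop measure by $e^{-k^2t}$. Hence (A.2) and (5.4) give

$$\sigma(x)=\frac12\int_0^\infty\frac{du}ue^{-x^2u}\Phi(u),\qquad\tilde\sigma(x)=\frac12\int_0^\infty\frac{du}ue^{-x^2u}\tilde\Phi(u).\tag{A.3}$$

Integrating the first formula against $x\,dx/2\pi$,

$$c_0=\frac1{8\pi}\int_0^\infty\Phi(u)\frac{du}{u^2}.\tag{A.4}$$

The $\omega_j(x)^2$ are the Dirichlet eigenvalues of $-\partial_y^2+x^2e^{2y}$ on $y>0$. By the Golden–Thompson inequality and the strict domination of the Dirichlet kernel by the free one, their heat trace is strictly below its classical phase-space value. Since $\vartheta>0$, (5.4) gives

$$\sigma(x)<\int_0^\infty dy\int_{\mathbb R}\frac{dp}{2\pi}\,s\big(\sqrt{p^2+x^2e^{2y}}\big).$$

It follows that $c_0<(4\pi^2)^{-1}\int_0^\infty\omega^2s(\omega)\,d\omega=1/360\pi$.

**Small $x$.** Put $\Lambda=\log(2/x)$. Let $\varphi(\omega)=-\arg I_{i\omega}(x)$, with $\varphi(0)=0$, where $I_{i\omega}$ is the modified Bessel function. Its power series gives, uniformly in $\omega\ge0$,

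$$\varphi=\Lambda\omega+\arg\Gamma(1+i\omega)+O(x^2\omega),\qquad\varphi'=\Lambda+\mathrm{Re}\frac{\Gamma'}{\Gamma}(1+i\omega)+O(x^2).$$

The real part appearing here is bounded below, so $\varphi$ is increasing for small $x$. Since $K_{i\omega}=-\pi\,\mathrm{Im}I_{i\omega}/\sinh\pi\omega$, the roots are given by $\varphi(\omega_j)=j\pi$, $j\ge1$. For $f=s$ or $f=\tilde s$, with braces denoting the fractional part,

$$\sum_jf(\omega_j)=-\frac1\pi\int_0^\infty f'\varphi\,d\omega+\int_0^\infty f'\,\{\varphi/\pi\}\,d\omega .$$

The coefficient of $\Lambda$ in the first term follows from

$$\int_0^\infty\frac{\omega^2\,d\omega}{\sinh^2\pi\omega}=\frac1{6\pi},\qquad\int_0^\infty\frac{\omega^4\,d\omega}{\sinh^2\pi\omega}=\frac1{30\pi}.$$

For the second term, note that $\varphi'/\Lambda\to1$ locally uniformly. Thus $\{\varphi/\pi\}$ tends to $\frac12$ weakly against integrable functions. For $f=\tilde s$ the limit is $-\tilde s(0)/2=-3\zeta(3)/4\pi^2$.

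For $f=s$, the function $s'+\omega^{-1}\mathbf 1_{\omega<1}$ is integrable, with integral $\log2\pi-1$. In the remaining piece substitute $y=\varphi/\pi$, so that $d\omega/\omega=(1+O(1/\Lambda))\,dy/y$. Stirling's formula gives $\int_0^Y\{y\}\,dy/y=\frac12\log2\pi Y+o(1)$. Therefore

$$\int_0^1\{\varphi/\pi\}\frac{d\omega}\omega=\frac12\log2\Lambda+o(1).$$

Collecting terms,

$$\sigma(x)=\tfrac16\log\tfrac2x-\tfrac12\log\log\tfrac1x+c_1+o(1),\tag{A.5}$$

$$\tilde\sigma(x)=\tfrac1{30}\log\tfrac2x+c_2+o(1).\tag{A.6}$$

The divergent terms of (A.5) are those found for the massless field in [8]. Comparing the leading logarithms with (A.3) gives $\Phi(\infty)=1/6$ and $\tilde\Phi(\infty)=1/30$.

**A virial identity.** Set $\epsilon=1$, $y=\log\rho$, $p=k^2e^{2y}-\omega_j^2$ and $w=u_j^2$. The mode equation $u_j''=pu_j$ implies

$$w'''=4pw'+2p'w,\qquad w(0)=w'(0)=0.$$

Integration over $y>0$ gives $w''(0)=4k^2[1]_j$. Integration against $e^{2y}$ gives

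$$-w''(0)-8[1]_j=-12k^2[\rho^2]_j+8\omega_j^2[1]_j .$$

Thus

$$[\rho^2]_j=\Big(\frac{2(1+\omega_j^2)}{3k^2}+\frac13\Big)[1]_j .\tag{A.7}$$

Insert this in (A.1) with $f=\vartheta$. An integration by parts in $T$ converts $\omega_j^2\vartheta$ into $\vartheta'$. Inverting the Laplace transform in $k^2$, we find

$$\Psi(u)=\frac2{3u}\int_0^u(\Phi+\tilde\Phi)(v)\,dv+\frac{\Phi(u)}{3u}.\tag{A.8}$$

In particular $\Psi(\infty)=2/15$.

Finally, let $E_1$ be the exponential integral, so that $\int_v^\infty e^{-x^2u}u^{-2}du=e^{-x^2v}/v-x^2E_1(x^2v)$. Then (A.8) gives

$$\frac12\int_0^\infty\frac{du}ue^{-x^2u}\Psi=\frac23(\sigma+\tilde\sigma)-\frac13\int_0^\infty E_1(y)\,(\Phi+\tilde\Phi)(y/x^2)\,dy+\frac16\int_0^\infty e^{-x^2u}\Phi\,\frac{du}{u^2}.$$

Since $\int_0^\infty E_1=1$, the last two terms tend to $-1/15$ and $4\pi c_0/3$ as $x\to0$. Hence

$$\frac12\int_0^\infty\frac{du}ue^{-x^2u}\Psi(u)=\frac23\big(\sigma(x)+\tilde\sigma(x)\big)+c_3+o(1).\tag{A.9}$$
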